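\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}

\title{Identifying Sparse Exchangeable Graphs\\ via Their Degree Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Cohn, and Holden proved that a graphon over a $\sigma$-finite
measure space is determined, up to cut distance zero, by the law of the
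growing random graph that it generates. We show that the graphs in this
theorem can be replaced by their degree counts. If $N_t(d)$ is the number of
vertices of degree $d$ at time $t$, then the law of the process $(N_t)$ on any
interval of positive length determines the graphon. No assumption on the
graphon is needed, and the result holds for all graphexes. We then ask whether
the number of edges alone suffices. We construct a continuum of inequivalent
graphons whose edge counts have the same distribution at each time and at each
sample size, which answers the size forcing question of S\'os in the negative.
Finally, we prove that the joint law of the edge counts does identify every
graphon whose connection probabilities depend only on expected degrees.
\end{abstract}

\section{Introduction}

Graphons parametrize exchangeable random graphs, and a basic question about
any parametrization is which observations determine the parameter. The general
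identifiability theorems for graphons use the sampled graphs in full. This
paper shows that their degree counts are enough.

We work in the model of \citet*{BCCH} and \citet{VR}, which extends that of
\citet{CF}. Vertices are born according to a Poisson process, each with a
feature in a $\sigma$-finite measure space $(S,\mathcal S,\mu)$, and vertices
with features $x$ and $y$ are joined with probability $W(x,y)$. The edges
present at time $t$ form a finite graph $G_t$. \citet[Theorem~27]{BCCH} proved
that two integrable graphons generate processes $(G_t)_{t\ge0}$ with the same
law exactly when their cut distance is zero. This extends the uniqueness
theorem for dense graph limits \citep{BCL,DJ}. \citet*{BCCL} later
characterized equality in law for graphexes, which need not be integrable and
may also produce stars and isolated edges.

Suppose now that we are told only the number $N_t(d)$ of vertices of each
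degree $d$ at each time $t$. We see no edges and no vertex labels, and we are
not told which vertex at one time corresponds to which vertex at another. We
call $(N_t)$ the \emph{degree process}. Our main result, Theorem~\ref{thm:main},
is that its law on any time interval is a complete invariant of the graphon or
graphex. As far as we know, this is new even for graphons over $[0,1]$.

The degree process does not determine the graphs. If a vertex with two
neighbors is added to a pair of disjoint edges, the result is either a path or
a triangle and an edge, and the degree counts agree at every stage. Nor does
the limiting degree distribution determine the graphon. It reflects only the
distribution of the function $D(x)=\int W(x,y)\,d\mu(y)$
\citep[Proposition~21]{BCCH}, so it cannot tell the constant $1/2$ from a
balanced complete bipartite graphon. Earlier approaches to identifiability
through degrees accordingly make extra assumptions, such as strict
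monotonicity of $D$ \citep{BC} or a spectral condition on iterated degrees
\citep{BCLe}.

The proof follows a vertex through the anonymous counts. When a vertex $j$ is
born, the jump of $N$ reveals the degrees of its neighbors. Suppose that we
know the current degree $d(i)$ of an earlier vertex $i$, and wish to know
whether $i$ is adjacent to $j$. We can form the sum of $z^{d(u)-d(i)}$ over the
neighbors $u$ of $j$. The term $u=i$, if present, equals $1$. For distinct
vertices with features $x$ and $y$, the difference of the degrees at time $t$
has generating function
\[
\exp\bigl(t(z-1)a(x,y)+t(z^{-1}-1)a(y,x)\bigr),\quad
a(x,y)=\int W(x,\cdot)\bigl(1-W(y,\cdot)\bigr)\,d\mu .
\]
This tends to zero as $z\to-\infty$ unless $a(x,y)=0$. So, after taking
expectations, the only vertices that survive the limit are those whose
neighborhood is contained in that of $i$. One of them is adjacent to $j$
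exactly when $i$ is. Repeating the limit recovers the joint law of the edges
among any number of consecutively born vertices.

It is natural to discard the degrees as well and keep only the number of
edges. In 2012 S\'os asked whether the distributions of the number of edges in
the $n$-vertex samples determine a graphon over $[0,1]$. The answer is
positive for constant graphons, by work of \citet{Cs} and independently of
Fox, {\L}uczak, and S\'os, and for several families of two-step graphons; see
\citet*{CKP}. Theorem~\ref{thm:sos} shows that it is negative in general. On
the other hand, Proposition~\ref{prop:edges} shows that the \emph{joint} law
of the edge counts identifies a large class of graphons, which includes the
integrable Caron--Fox graphons.

Section~\ref{sec:results} contains the definitions and statements, and the
appendices contain the proofs. Appendix~\ref{app:jumps} describes the jumps of
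the degree process. Appendix~\ref{app:edges} carries out the limit
$z\to-\infty$. Appendix~\ref{app:ident} deduces the main theorem and its
corollaries, and Appendix~\ref{app:counts} treats edge counts.

\begin{remark}
Our results concern laws, and we do not claim a consistent estimator based on
one trajectory. Two questions between Theorems~\ref{thm:main}
and~\ref{thm:sos} remain open: whether every graphon is determined by the
joint law of its edge counts, and whether it is determined by the laws of the
individual variables $N_t$.
\end{remark}

\section{Definitions and Main Results}\label{sec:results}

All graphs are simple. We write $\R_+=[0,\infty)$ and $[k]=\{1,\dots,k\}$.

\subsection{Graphons, Graphexes, and Degree Processes}

\begin{definition}\label{def:graphex}
A \emph{graphex} over a $\sigma$-finite measure space $(S,\mathcal S,\mu)$
consists of a symmetric measurable function $W\colon S^2\to[0,1]$, a
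measurable function $\sigma\colon S\to\R_+$, and a number $\iota\in\R_+$,
subject to the following conditions. The function
\[
D(x)=\sigma(x)+\int_S W(x,y)\,d\mu(y)
\]
is finite almost everywhere. For every $\delta>0$ the set
$S_\delta=\{D>\delta\}$ has finite measure, $W$ is integrable on
$(S\setminus S_\delta)^2$, and $\sigma$ is integrable on $S\setminus S_\delta$.
A \emph{graphon} is a graphex with $\sigma=0$, $\iota=0$, and $W\in L^1$.
\end{definition}

A graphex generates a random graph as follows. The \emph{principal vertices}
are the points $(s,x)$ of a Poisson process on $\R_+\times S$ with intensity
$ds\,d\mu$. We call $s$ the birth time and $x$ the feature. Principal vertices
with features $x$ and $y$ are joined with probability $W(x,y)$. A principal
vertex with feature $x$ also receives pendant neighbors, called \emph{leaves},
whose birth times form a Poisson process of rate $\sigma(x)$ on $\R_+$.
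Finally we add isolated edges, whose pairs of birth times form a Poisson
process of rate $\iota$ on $\R_+^2$. All choices are independent.

Let $\wt G_t$ be the subgraph induced on the vertices born by time $t$, and
obtain $G_t$ from it by deleting isolated vertices. The conditions of
Definition~\ref{def:graphex} say precisely that every $G_t$ is almost surely
finite \citep[Proposition~2.4]{BCCL}. Two graphexes are \emph{equivalent} if
their processes $(G_t)_{t\ge0}$, with vertices labeled by birth time, have the
same law.

The cut distance between two graphons is
\[
\delta_\square(W_1,W_2)=\inf_{\wt\mu}\,\sup_{A,B\subseteq S_1\times S_2}
\Bigl|\int_{A\times B}\bigl(W_1(x_1,y_1)-W_2(x_2,y_2)\bigr)
\,d\wt\mu(x)\,d\wt\mu(y)\Bigr|.
\]
Here the graphons are first extended by zero to spaces $S_1,S_2$ of equal
total measure, and $\wt\mu$ ranges over couplings of these spaces. By
\citet[Theorem~27]{BCCH}, two graphons are equivalent if and only if
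$\delta_\square(W_1,W_2)=0$.

\begin{definition}
For $d\ge1$ let $N_t(d)$ be the number of vertices of degree $d$ in $G_t$, and
let $N_t=(N_t(d))_{d\ge1}$. We call $(N_t)_{t\ge0}$ the \emph{degree process}
of the graphex.
\end{definition}

The degree process is right-continuous, takes values in a countable set, and
has finitely many jumps in each bounded interval. Its law is therefore
specified by its finite-dimensional distributions.

\subsection{Identifiability}

\begin{theorem}\label{thm:main}
Let $I\subseteq\R_+$ be an interval of positive length. Two graphexes are
equivalent if and only if their degree processes, restricted to $I$, have the
same law. In particular, for graphons $W_1$ and $W_2$ over arbitrary
$\sigma$-finite spaces, the following are equivalent:
\begin{itemize}
\item[(i)] $\delta_\square(W_1,W_2)=0$.
\item[(ii)] $(G^1_t)_{t\ge0}$ and $(G^2_t)_{t\ge0}$ have the same law.
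\item[(iii)] $(N^1_t)_{t\in I}$ and $(N^2_t)_{t\in I}$ have the same law.
\end{itemize}
\end{theorem}

The new implication is from (iii) to (ii). Its main ingredient is
Proposition~\ref{prop:adj}, which recovers the edges among consecutively born
vertices. The theorem and the three corollaries below are proved in
Appendix~\ref{app:ident}.

For a graphon over a probability space, let
$\mathbb G(1,W)\subset\mathbb G(2,W)\subset\cdots$ be the usual $W$-random
graphs, built on the initial segments of one sequence of independent features.

\begin{corollary}\label{cor:dense}
A graphon over a probability space is determined, up to cut distance zero, by
the joint law of the sorted degree sequences of $\mathbb G(n,W)$, $n\ge1$.
\end{corollary}

By \citet[Theorem~26]{BCCH}, the exchangeable graph processes with uniformly
regular tails are those generated by a random graphon $W_\omega$ over $\R_+$.
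As usual, $W_\omega(x,y)$ is taken to be jointly measurable in $(\omega,x,y)$.
These processes are also identified by their degrees.

\begin{corollary}\label{cor:mix}
If the degree processes $(N_t)_{t\ge0}$ generated by two random graphons have
the same law, then so do the graph processes $(G_t)_{t\ge0}$.
\end{corollary}

Degrees also characterize convergence. A sequence of graphons $W_n$ has
\emph{uniformly regular tails} if for each $\eps>0$ there are sets $U_n$ of
uniformly bounded measure with $\|W_n-W_n\1_{U_n\times U_n}\|_1<\eps$.

\begin{corollary}\label{cor:conv}
Let $W,W_1,W_2,\dots$ be graphons, and let $I$ be as in
Theorem~\ref{thm:main}. Then $\delta_\square(W_n,W)\to0$ if and only if
$(W_n)$ has uniformly regular tails and the finite-dimensional distributions
of the degree process of $W_n$ on $I$ converge to those for $W$.
\end{corollary}

\subsection{Edge Counts}

The next theorem answers the question of S\'os \citep[see][]{CKP}. The example
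is defined over the unit square, which is isomorphic to $[0,1]$ as a measure
space.

\begin{theorem}\label{thm:sos}
There are pairwise inequivalent graphons $W_\gamma$, $0\le\gamma\le1/5$, over a
probability space such that, for all $\gamma$ and $n$,
\begin{equation}\label{eq:mahon}
\E\,z^{|E(\mathbb G(n,W_\gamma))|}=\prod_{j=1}^n\frac{1+z+\dots+z^{j-1}}{j}.
\end{equation}
Consequently, for each $t\ge0$, the law of $|E(G_t)|$ is the same for all of
these graphons.
\end{theorem}

The joint law over time carries more information.

\begin{proposition}\label{prop:edges}
Let $W_1$ be a graphon such that $W_1(x,y)$ is almost everywhere a measurable
function of $(D_1(x),D_1(y))$, and let $W_2$ be any graphon. If the processes
$(|E(G^1_t)|)_{t\ge0}$ and $(|E(G^2_t)|)_{t\ge0}$ have the same law, then
$\delta_\square(W_1,W_2)=0$.
\end{proposition}

The hypothesis holds for graphons over an interval with strictly monotone
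$D_1$. It also holds for integrable graphons of the Caron--Fox form
$1-e^{-f(x)f(y)}$, since then $D_1(x)$ is a strictly increasing function of
$f(x)$. Both results are proved in Appendix~\ref{app:counts}.

\appendix

\section{Jumps of the Degree Process}\label{app:jumps}

Fix the interval $I$. In Appendices~\ref{app:jumps}--\ref{app:ident} we call a
quantity \emph{determined} if it is the same for any two graphexes whose degree
processes have the same law on $I$. The aim of this appendix is
Lemma~\ref{lem:profiles}, which concerns $k$ jumps in quick succession.

Suppose that a vertex born at time $s$ has $b\ge1$ neighbors in $\wt G_s$. Its
\emph{profile} is the multiset of the degrees that these neighbors had just
before time $s$. The profile is a function of $N_{s-}$ and $N_s$. Indeed, $b$
is the jump of $\frac12\sum_d dN(d)$, and the multiplicity of $d\ge0$ in the
profile is the jump of $\sum_{d'>d}N(d')$ minus $\1_{b>d}$. If $b\ge2$, the
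newborn vertex is principal.

Fix $t>0$ and $k\ge1$. Given $y\in S^k$, add to $\wt G_t$ principal vertices
$1,\dots,k$ with features $y_1,\dots,y_k$, and call them \emph{new}. Join them
to each other and to the old principal vertices according to $W$, and give
vertex $j$ a Poisson number of leaves with mean $t\sigma(y_j)$. Let $\Q_t$ be
the $\sigma$-finite measure obtained by integrating the law of this graph,
with its features, against $d\mu^k(y)$. We use the following notation.
\begin{itemize}
\item $\Gamma_j$ is the graph with $j+1,\dots,k$ deleted, and $d_j(v)$ is the
degree of $v$ in $\Gamma_j$.
\item $B_j$ is the set of neighbors of $j$ in $\Gamma_j$, and
$b_j=|B_j|=d_j(j)$.
\item $J_j$ is the multiset of the numbers $d_{j-1}(v)$ for $v\in B_j$.
\item $\cJ_k$ is the countable set of $k$-tuples of finite multisets of
non-negative integers, each with at least two elements.
\end{itemize}

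A \emph{test function} is a function of $(J_1,\dots,J_k)$ of the form
\begin{equation}\label{eq:test}
\Psi=\prod_{j=1}^k\Biggl(\beta_j^{\,b_j}
\sum_{\substack{v_{j,1},\dots,v_{j,r_j}\in B_j\\ \text{distinct}}}\;
\prod_{l=1}^{r_j}\alpha_{j,l}^{\,d_{j-1}(v_{j,l})}\Biggr),
\end{equation}
where $r_j\ge2$ and all the parameters $\alpha_{j,l},\beta_j$ lie in $(0,1)$.
It vanishes outside $\cJ_k$.

\begin{lemma}\label{lem:coef}
If two measures on $\cJ_k$ give the same finite integral to every test
function, then they are equal.
\end{lemma}

\begin{proof}
For fixed $r_1,\dots,r_k$ the integral is a convergent power series in the
parameters. The coefficient of
$\prod_j\bigl(\beta_j^{r_j}\prod_l\alpha_{j,l}^{d_{j,l}}\bigr)$ is a fixed
positive multiple of the mass of the tuple with
$J_j=\{d_{j,1},\dots,d_{j,r_j}\}$ for all $j$.
\end{proof}

We next compute $\int\Psi\,d\Q_t$. Given values of all the summation indices,
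let $V$ consist of the new vertices and the vertices chosen by some index. Let
$U\subseteq V$ be the set of principal vertices in $V$, and let $H$ be the
subgraph of $\Gamma_k$ induced on $V$. The \emph{diagram} of the term records
$H$, $U$, and the vertex chosen by each index. A vertex outside $[k]$ is named
only by the set of indices that choose it, so there are finitely many
diagrams. We denote a diagram by its graph $H$. This graph has no isolated
vertices, and each vertex outside $U$ has exactly one neighbor, which lies in
$U$.

For $x\in S^U$ and $\emptyset\ne A\subseteq U$, put
\begin{align*}
p_H(x)&=\prod_{\substack{\{v,w\}\subseteq U\\ vw\in E(H)}}W(x_v,x_w)
\prod_{\substack{\{v,w\}\subseteq U,\ v\ne w\\ vw\notin E(H)}}\bigl(1-W(x_v,x_w)\bigr)
\prod_{\substack{v\in U,\ w\notin U\\ vw\in E(H)}}\sigma(x_v),\\
m_A(x)&=\int_S\,\prod_{v\in A}W(x_v,\cdot)\prod_{v\in U\setminus A}
\bigl(1-W(x_v,\cdot)\bigr)\,d\mu+\sum_{v\in U}\1_{A=\{v\}}\,\sigma(x_v).
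\end{align*}
Thus $\sum_{A\ni v}m_A(x)=D(x_v)$. Let $n_A$ be the number of vertices outside
$V$ whose set of neighbors in $U$ is exactly $A$. None of these vertices is
new. Hence, for $v\in V$ present in $\Gamma_j$,
\begin{equation}\label{eq:deg}
d_j(v)=h_j(v)+\sum_{A\ni v}n_A,
\end{equation}
where $h_j(v)$ is the degree of $v$ in $H\cap\Gamma_j$.

We use the multivariate Mecke equation \citep[Theorem~4.4]{LP}. It computes
the expectation of a sum over tuples of distinct points of a Poisson process
by adding the points to the process and integrating them against the
intensity. Apply it to the old principal vertices in $V$ and to the leaves in
$V$, and classify the remaining vertices by their neighbors in $U$. This gives
the following rule. To find the contribution of a diagram, integrate the
features against $t^{|V|-k}p_H(x)\,d\mu^U(x)$, and, given $x$, let the $n_A$
be independent Poisson variables with means $tm_A(x)$.

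For complex numbers $\phi_A$ we have
$\E\prod_A\phi_A^{n_A}=\exp\bigl(-t\sum_A(1-\phi_A)m_A\bigr)$, where $0^0=1$.
If $\Re\phi_A\le\bar\zeta<1$ for all $A$, then
\begin{equation}\label{eq:decay}
\Bigl|\exp\Bigl(-t\sum_A(1-\phi_A)m_A(x)\Bigr)\Bigr|
\le\exp\Bigl(-c\sum_{v\in U}D(x_v)\Bigr),\qquad c=\frac{t(1-\bar\zeta)}{|U|}.
\end{equation}
For $v\in U$, let $\zeta_v$ be the product of the $\alpha_{j,l}$ with
$v_{j,l}=v$, multiplied by $\beta_v$ if $v$ is new. Put
$\zeta_A=\prod_{v\in A}\zeta_v$. Then \eqref{eq:deg} gives
\begin{equation}\label{eq:expand}
\int\Psi\,d\Q_t=\sum_H c_H\,t^{|V|-k}\int_{S^U}p_H(x)
\exp\Bigl(-t\sum_A(1-\zeta_A)m_A(x)\Bigr)\,d\mu^U(x),
\end{equation}
where $c_H$ is a product of powers of the parameters.

The next lemma shows that these integrals are finite. Its second part will
justify the limit $z\to-\infty$. Define
\begin{align*}
a(x,y)&=\sigma(x)+\int_S W(x,\cdot)\bigl(1-W(y,\cdot)\bigr)\,d\mu,\\
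\kappa_c&=\int_{S^2}W(x,y)e^{-cD(x)-cD(y)}\,d\mu^2+\int_S\sigma e^{-cD}\,d\mu .
\end{align*}
We have $\kappa_c<\infty$ for every $c>0$. The part with all variables outside
$S_1$ is finite by Definition~\ref{def:graphex}, and the rest is at most
$2\int_{S_1}De^{-cD}\,d\mu\le2\mu(S_1)/c$.

\begin{lemma}\label{lem:int}
Let $H$ be a graph on a finite set $V$ with no isolated vertices. Let
$U\subseteq V$ be such that each vertex outside $U$ has exactly one neighbor,
which lies in $U$. For $c>0$ put $g(x)=p_H(x)\exp(-c\sum_{v\in U}D(x_v))$.
There is a constant $C$, depending only on $|V|$ and $c$, for which the
following hold.
\begin{itemize}
\item[(i)] $\int g\,d\mu^U\le C(1+\kappa_{c/2})^{|V|}$.
\item[(ii)] Let $uu'$ and $ww'$ be vertex-disjoint edges with $u,w\in U$. Let
$K$ be a set of vertices outside $\{u,u',w,w'\}$, each adjacent to $u$ and not
to $w$. Then
\[
\int_{\{a(x_u,x_w)>0\}}g(x)\,a(x_u,x_w)^{-|K|}\,d\mu^U(x)
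\le C(1+\kappa_{c/2})^{|V|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $M$ consist of one edge from each component of $H$, and put
$K=\emptyset$. For (ii), let $M$ consist of $uu'$, $ww'$, and one edge from
each component containing neither. Let $R$ consist of $K$ and the endpoints of
the edges in $M$. Give each vertex outside $R$ a parent, namely a neighbor
that is closer to $R$. Parents lie in $U$, since the only neighbor of a vertex
outside $U$ is either in $R$ or closer to $R$.

In $p_H$ keep the factors for the edges of $M$, for the edges to parents, and
for the pairs $uv$ and $wv$ with $v\in K$. These include all factors $\sigma$,
so the other factors are at most $1$ and may be dropped.

Eliminate the vertices outside $R$ in decreasing order of distance from $R$,
integrating over $x_v$ when $v\in U$. Since $D^ne^{-cD}$ is bounded for each
$n$, each vertex leaves behind at most a constant times the value of $D$ at
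its parent. Next eliminate the vertices of $K$. Each leaves at most a constant
times $\sigma(x_u)$ or $\int W(x_u,\cdot)(1-W(x_w,\cdot))\,d\mu$, and both are
at most $a(x_u,x_w)$. This cancels the factor $a(x_u,x_w)^{-|K|}$. What remains
is a product over the edges of $M$, and each factor is at most a constant
times $\kappa_{c/2}$.
\end{proof}

\begin{lemma}\label{lem:profiles}
For every $t>0$ and $k\ge1$, and every $\xi\in\cJ_k$, the number
$\Q_t((J_1,\dots,J_k)=\xi)$ is finite and determined.
\end{lemma}

\begin{proof}
Let $\Psi$ be a test function. By \eqref{eq:decay}, \eqref{eq:expand}, and
Lemma~\ref{lem:int}(i), the integral $\int\Psi\,d\Q_t$ is finite and extends
holomorphically to $\Re t>0$. By Lemma~\ref{lem:coef}, it therefore suffices
to show that this integral is determined when $t$ is interior to $I$.

Let $0<\tau<1$ with $t+\tau\in I$. Evaluate $\Psi$ on the profiles of $k$
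jumps at times $t<s_1<\dots<s_k\le t+\tau$, and let $\Sigma_\tau$ be the sum
over all such tuples of jumps. Then $\E\Sigma_\tau$ is determined. By the
Mecke equation,
\[
\E\Sigma_\tau=\int_{t<s_1<\dots<s_k\le t+\tau}\int_{S^k}
\E\Psi_{s,y}\,d\mu^k(y)\,ds,
\]
where $\Psi_{s,y}$ is computed from the profiles of added principal vertices
$(s_j,y_j)$. For fixed $y$ we realize all the $\Psi_{s,y}$ on one graph, by
choosing the edges and leaves of the added vertices independently of $s$.

For almost every $y$, almost surely, the graph at time $t+1$ has only finitely
many vertices within distance two of the added ones. When $s_k$ is close
enough to $t$, none of them, apart from the added vertices, is born in
$(t,s_k]$. Then $\Psi_{s,y}$ equals the value of $\Psi$ in the construction of
$\Q_t$.

To dominate $\Psi_{s,y}$ uniformly in $s$, let each $v_{j,l}$ range over all
neighbors of $j$ at time $t+1$ other than $j+1,\dots,k$. In the exponents,
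count only neighbors outside $V$ that are born by time $t$. The integral of
the resulting function is the right side of \eqref{eq:expand} with
$c_Ht^{|V|-k}$ replaced by $(t+1)^{|V|-k}$, which is finite. Hence
$k!\,\tau^{-k}\E\Sigma_\tau\to\int\Psi\,d\Q_t$ as $\tau\downarrow0$.
\end{proof}

\section{Recovering the Edges}\label{app:edges}

Let $\Gamma$ be the subgraph of $\Gamma_k$ induced on the new vertices. In
this appendix we prove the following strengthening of
Lemma~\ref{lem:profiles}.

\begin{proposition}\label{prop:adj}
For every $t>0$, $k\ge1$, $\xi\in\cJ_k$, and graph $F$ on $[k]$, the number
$\Q_t((J_1,\dots,J_k)=\xi,\ \Gamma=F)$ is determined.
\end{proposition}

Fix $t$, $k$, and $1\le i<j\le k$, and write $x_v$ for the feature of a
principal vertex $v$. Call a vertex $v$ of $\Gamma_{j-1}$ a \emph{shadow} if
either $v=i$, or $v$ is principal and
\[
a(x_v,x_i)=0\quad\text{and}\quad d_{j-1}(v)=d_{j-1}(i).
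\]
Let $Y$ be the number of shadows in $B_j$.

\begin{lemma}\label{lem:shadow}
The following hold $\Q_t$-almost everywhere.
\begin{itemize}
\item[(i)] A shadow $v\ne i$ has the same neighbors as $i$ in
$\Gamma_{j-1}-\{v,i\}$.
\item[(ii)] The vertices $i$ and $j$ are adjacent if and only if $Y\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider pairs $(v,w)$ of vertices other than $i$ such that $v$ is principal,
$a(x_v,x_i)=0$, and $w$ is adjacent to $v$ but not to $i$ in $\Gamma_k$. We
integrate the number of such pairs using the Mecke equation. Whether $w$ is
old, new, or a leaf, integrating over $w$ first gives at most a constant times
$a(x_v,x_i)$, which is zero. So almost everywhere there are no such pairs.

Thus every neighbor of a shadow $v\ne i$, other than $i$, is a neighbor of $i$.
Equality of the degrees gives (i). It also follows that $j$ is adjacent to $i$
whenever it is adjacent to some shadow. Since $i$ is itself a shadow, this
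gives (ii).
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\Psi$ be a test function, let $\chi$ be a $\{0,1\}$-valued function of
$\Gamma$, and let $r\ge0$ be an integer. The function
\[
f(z)=\int\Psi\,\chi\,Y^r\sum_{u\in B_j}z^{\,d_{j-1}(u)-d_{j-1}(i)}\,d\Q_t,
\qquad |z|=1,\quad\Re z<0,
\]
has a holomorphic extension to the half-plane $\Re z<0$. Along the real axis,
\[
\lim_{z\to-\infty}f(z)=\int\Psi\,\chi\,Y^{r+1}\,d\Q_t .
\]
\end{lemma}

\begin{proof}
The integrals converge absolutely, because $Y\le b_j$ and a power of $b_j$ can
be absorbed by increasing $\beta_j$.

Write $Y^r$ as the number of tuples $(u_1,\dots,u_r)$ of shadows in $B_j$.
Expand in diagrams as before, now including $u_1,\dots,u_r$ and $u$ among the
summation indices. A vertex of $U$ that is neither new nor chosen by an index
of $\Psi$ has $\zeta_v=1$. The factor $\chi$ depends only on the diagram.

Let $\eps_A=1$ if $A$ contains all or none of $i,u_1,\dots,u_r$, and let
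$\eps_A=0$ otherwise. By \eqref{eq:deg} and Lemma~\ref{lem:shadow}(i), up to a
null set, the $u_l$ are all shadows exactly when the following three
conditions hold:
\begin{itemize}
\item[(a)] $u_l\in U$ and $h_{j-1}(u_l)=h_{j-1}(i)$ for every $l$;
\item[(b)] $x$ lies in the set $Z=\{x\in S^U:a(x_{u_l},x_i)=0\text{ whenever }
u_l\ne i\}$;
\item[(c)] $n_A=0$ whenever $\eps_A=0$.
\end{itemize}
Put
\[
h=h_{j-1}(u)-h_{j-1}(i),\qquad e_A=\1_{u\in A}-\1_{i\in A},\qquad
\phi_A(z)=\zeta_A\,\eps_A\,z^{e_A}.
\]
Then $f(z)$ is the sum, over the diagrams that satisfy (a) and have $\chi=1$,
of the terms
\begin{equation}\label{eq:term}
c_H\,t^{|V|-k}\int_Z z^h\,p_H(x)
\exp\Bigl(-t\sum_A\bigl(1-\phi_A(z)\bigr)m_A(x)\Bigr)\,d\mu^U(x).
\end{equation}

Let $\bar\zeta<1$ be the largest parameter of $\Psi$. We claim that
$\Re\phi_A(z)\le\bar\zeta$ whenever $\Re z<0$. If $e_A\ne0$ or $\eps_A=0$, then
$\Re\phi_A(z)\le0$. Otherwise $\phi_A=\zeta_A$, and either $i\in A$, or $A$
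contains none of $i,u,u_1,\dots,u_r$. In both cases $A$ contains a vertex that
is new or is chosen by an index of $\Psi$, so $\zeta_A\le\bar\zeta$. This
proves the claim. By \eqref{eq:decay} and Lemma~\ref{lem:int}(i),
\eqref{eq:term} is holomorphic on $\Re z<0$, which gives the extension.

It remains to show that \eqref{eq:term} tends to the contribution of the same
diagram to $\int\Psi\chi Y^{r+1}\,d\Q_t$, with $u$ in the role of $u_{r+1}$.
If $u=i$, then \eqref{eq:term} is constant and equals that contribution. If
$u$ is a leaf, it is not a shadow, so the contribution is zero. In this case
$h_{j-1}(u)=0$ and $h_{j-1}(i)\ge r_i\ge2$, so \eqref{eq:term} is
$O(|z|^{-2})$.

Now let $u\in U\setminus\{i\}$, and write $a=a(x_u,x_i)$. Let $K$ be the set of
vertices of $H\cap\Gamma_{j-1}$, other than $i$, that are adjacent to $u$ and
not to $i$. An edge $ui$ counts toward both degrees, so $h\le|K|$. Also
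\[
\sum_{A:\,e_A=1}m_A(x)=a .
\]
Suppose that $x\in Z$, $e_A=1$, and $m_A(x)>0$. Then $A$ contains no $u_l$,
since otherwise $m_A(x)\le a(x_{u_l},x_i)=0$. Hence $\eps_A=1$, and
$\phi_A(z)\le-\zeta_U|z|$ for $z<0$. For $z\le-1$, the absolute value of the
integrand in \eqref{eq:term} is therefore at most
\begin{equation}\label{eq:dom}
|z|^{|K|}\,e^{-t\zeta_U|z|a}\;p_H(x)\exp\Bigl(-c\sum_{v\in U}D(x_v)\Bigr),
\end{equation}
with $c$ as in \eqref{eq:decay}.

On $\{a>0\}$, the bound \eqref{eq:dom} tends to zero. The product of its first
two factors is at most a constant times $a^{-|K|}$, uniformly in $z$. Since
$r_i\ge2$, some index of $\Psi$ chooses a vertex $i'\in B_i$ other than $u$.
The edges $uj$ and $ii'$ are vertex-disjoint, and their endpoints lie outside
$K$. By Lemma~\ref{lem:int}(ii) and dominated convergence, the integral over
$Z\cap\{a>0\}$ tends to zero.

Finally consider $Z\cap\{a=0\}$, which is the set in (b) for the tuple
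$(u_1,\dots,u_r,u)$. If $K\ne\emptyset$, then $p_H=0$ almost everywhere on this
set, and both integrals vanish. If $K=\emptyset$, then $h\le0$, and
\eqref{eq:dom} is an integrable bound independent of $z$. As $z\to-\infty$ we
have $z^h\to\1_{h=0}$, which is condition (a) for $u$. The sets with $e_A=1$
have $m_A=0$, and those with $e_A=-1$ have $\phi_A(z)\to0$. This imposes
condition (c) for the longer tuple. So the limit is the required contribution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adj}]
We work on the event $(J_1,\dots,J_k)\in\cJ_k$ and treat the pairs $i<j$ one
at a time, in non-decreasing order of $j$. Let $X$ consist of
$(J_1,\dots,J_k)$ and the adjacency indicators of the pairs already treated.
Suppose that $\Q_t(X=\xi)$ is determined for every value $\xi$. At the start
this is Lemma~\ref{lem:profiles}.

Let $(i,j)$ be the next pair. The degree $d_{j-1}(i)$ equals $b_i$ plus the
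number of neighbors of $i$ among $i+1,\dots,j-1$, so it is a function of $X$.
The sum over $u$ in Lemma~\ref{lem:limit} is therefore a function of $X$ too.

We claim that $\int Y^r\1_{X=\xi}\,d\Q_t$ is determined for all $r\ge0$ and all
$\xi$. This holds for $r=0$. Assume it for $r$, and let $\chi$ be the indicator
of a given adjacency pattern on the treated pairs. Then $f(z)$ is determined
on an arc of the unit circle. By the identity theorem its extension is
determined, and so is its limit $\int\Psi\chi Y^{r+1}\,d\Q_t$. Since $\Psi$ is
arbitrary, Lemma~\ref{lem:coef} gives the claim for $r+1$.

The event $\{X=\xi\}$ has finite measure. On it $b_j$ is constant and
$Y\in\{0,\dots,b_j\}$, so $\1_{Y\ge1}$ is a polynomial in $Y$ that depends only
on $\xi$. Hence $\Q_t(X=\xi,\ Y\ge1)$ is determined. By
Lemma~\ref{lem:shadow}(ii), we may add the adjacency indicator of $(i,j)$ to
$X$.
\end{proof}

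\section{Identifiability from Degrees}\label{app:ident}

In this appendix we prove Theorem~\ref{thm:main} and its corollaries. For a
graph $F$ on $[k]$, define $p_F$ as above with $U=[k]$. Define a measure on
$(0,\infty)^k$ by
\[
\rho_F(B)=\int_{S^k}p_F(y)\,\1_{(D(y_1),\dots,D(y_k))\in B}\,d\mu^k(y).
\]

\begin{lemma}\label{lem:rho}
Every measure $\rho_F$ is determined.
\end{lemma}

\begin{proof}
Fix $\eps,\lambda_1,\dots,\lambda_k>0$. Let $\Psi_t$ be the test function with
$r_j=2$, $\beta_j=e^{-\lambda_j/t}$, and $\alpha_{j,l}=e^{-\eps/t}$. By
Proposition~\ref{prop:adj}, the quantity
\begin{equation}\label{eq:scaled}
t^{-2k}\int\Psi_t\,\1_{\Gamma=F}\,d\Q_t
\end{equation}
is determined. We compute its limit as $t\to\infty$ from \eqref{eq:expand},
keeping only the diagrams that induce $F$ on $[k]$.

We have $c_H\to1$, and $t(1-\zeta_A)$ is bounded below by a positive constant
for $t\ge1$. So Lemma~\ref{lem:int}(i) provides integrable bounds, and the
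diagrams with $|V|<3k$ contribute $O(1/t)$. In the other diagrams the $2k$
indices choose distinct vertices outside $[k]$, and
\[
t\sum_A(1-\zeta_A)m_A(x)\longrightarrow
\sum_{j=1}^k\lambda_jD(x_j)+\eps\sum_{v\in U\setminus[k]}D(x_v).
\]
Summing over the presence or absence of each edge that is not prescribed
removes its factor from $p_H$. Hence \eqref{eq:scaled} converges to the finite
limit
\[
\int_{S^k}p_F(y)\prod_{j=1}^kD_\eps(y_j)^2e^{-\lambda_jD(y_j)}\,d\mu^k(y),
\quad\text{where}\quad
D_\eps(y)=\sigma(y)+\int_SW(y,\cdot)\,e^{-\eps D}\,d\mu .
\]
By uniqueness of Laplace transforms, the image of
$p_F(y)\prod_jD_\eps(y_j)^2\,d\mu^k(y)$ under $y\mapsto(D(y_j))_{j}$ is
determined. As $\eps\downarrow0$ we have $D_\eps\uparrow D$. By monotone
convergence, the measure $s_1^2\cdots s_k^2\,d\rho_F(s)$ is determined, and
hence so is $\rho_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
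Equivalent graphexes clearly have degree processes with the same law. For the
converse we must show that the law of $(G_t)_{t\ge0}$ is determined.

Mark each principal vertex with its birth time and with the value of $D$ at
its feature. Fix $\delta>0$. The principal vertices with features in
$S_\delta$ are born at the finite rate $\mu(S_\delta)$, which is determined by
Lemma~\ref{lem:rho} with $k=1$. If this rate is positive, then the graph on the
first $k$ of them and their $D$-marks are independent of the birth times.
Their joint law is given by the measures $\mu(S_\delta)^{-k}\rho_F$ on
$(\delta,\infty)^k$. Since $k$ and $\delta$ are arbitrary, the law of the
marked graph on all principal vertices with $D>0$ is determined. The principal
vertices with $D=0$ are almost surely isolated.

For a principal vertex with feature $x$, the number of its principal neighbors
born by time $s$, divided by $s$, converges almost surely to
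$\int W(x,\cdot)\,d\mu$ as $s\to\infty$. Subtracting this limit from the mark
$D(x)$ gives $\sigma(x)$. Thus the rates at which leaves are attached are
fixed measurable functions of the marked graph. It follows that the law of the
process $(G^0_t)_{t\ge0}$ generated by $(W,\sigma,0)$ is determined.

Finally, for positive $t\in I$, the quantity
\[
\E\,2^{-|E(G_t)|}=e^{-\iota t^2/2}\,\E\,2^{-|E(G^0_t)|}
\]
is determined. The last expectation is determined and positive, so $\iota$ is
determined. This proves the statement for graphexes. The equivalence of (i)
and (ii) is Theorem~27 of \citet{BCCH}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $n(t)$ be an independent Poisson counting process of rate one. Then
$(\mathbb G(n(t),W))_{t\ge0}$ has the law of $(\wt G_t)_{t\ge0}$. So the joint
law of the degree sequences determines the law of the degree process, and
Theorem~\ref{thm:main} applies.
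\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
Almost surely $2|E(G_t)|/t^2\to\|W_\omega\|_1$ \citep[Appendix~D]{BCCH}. Hence
the event $\|W_\omega\|_1\le M$ can be read from the degree process.
Conditioning on it in both models, and afterwards letting $M\to\infty$, we may
assume that $\|W_\omega\|_1\le M$ always.

Now include $\omega$ among the variables of integration in $\Q_t$. Since
$\kappa_c\le M$, the bounds in Lemma~\ref{lem:int} are uniform in $\omega$. All
the identities used to prove Lemma~\ref{lem:profiles},
Proposition~\ref{prop:adj}, and Lemma~\ref{lem:rho} are linear in $\Q_t$. These
proofs therefore apply unchanged, and they show that the measures $\E\rho_F$
are determined.

List in order of birth the vertices with features in $S_\delta$ that are born
by time $s$. The probability that they span a given graph $F$ on $[k]$ is
\[
\E\Bigl[e^{-s\mu(S_\delta)}\frac{s^k}{k!}\rho_F\bigl((\delta,\infty)^k\bigr)\Bigr]
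=\sum_{n\ge0}\frac{(-1)^ns^{k+n}}{k!\,n!}\sum_{F'}
\E\rho_{F'}\bigl((\delta,\infty)^{k+n}\bigr),
\]
where $F'$ runs over the graphs on $[k+n]$ that induce $F$ on $[k]$. The
expansion is valid because $\mu(S_\delta)\le M/\delta$. So this probability is
determined. Given $F$, the birth times are uniform order statistics on
$[0,s]$. For small $\delta$ this graph contains all of $G_s$, and the
corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
We use two known facts. First, a sequence of graphons that converges in
$\delta_\square$ has uniformly regular tails, and a sequence with uniformly
regular tails has a subsequence converging to a graphon
\citep[Theorem~15 and Corollary~16]{BCCH}. Second, convergence in
$\delta_\square$ implies convergence in law of the unlabeled graph $G_s$ for
each $s$ \citep[Section~3]{J}. Given that graph, the birth times are
independent and uniform on $[0,s]$. Hence convergence in $\delta_\square$ also
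implies convergence of the finite-dimensional distributions of the degree
process.

This proves one direction. In the other direction, every subsequence has a
further subsequence converging to some graphon $W'$. The degree processes of
$W'$ and $W$ have the same law on $I$, so $\delta_\square(W',W)=0$ by
Theorem~\ref{thm:main}.
\end{proof}

\section{Edge Counts}\label{app:counts}

In this appendix we prove Theorem~\ref{thm:sos} and
Proposition~\ref{prop:edges}. The right side of \eqref{eq:mahon} is the
generating function for the inversions of a uniform permutation. Our proof
adapts the classical inversion table \citep[Section~1.3]{St}, using the fact
that each entry of the table may refer to a different linear order. A similar
freedom underlies the equidistribution of crossings and nestings in matchings
\citep{KZ}.

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
Let $S=[0,1)^2$ with Lebesgue measure. Put $\pi_\theta(x)=x$ for $\theta<1/2$,
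and $\pi_\theta(x)=(x+\gamma)\bmod1$ for $\theta\ge1/2$. For $\theta<\theta'$
define
\[
W_\gamma\bigl((x,\theta),(x',\theta')\bigr)=\1_{\pi_\theta(x')<\pi_\theta(x)} .
\]
Extend $W_\gamma$ by symmetry, and set it equal to zero when $\theta=\theta'$.

Sample $n$ points, and label them so that $\theta_1>\dots>\theta_n$. The number
of edges is $L_1+\dots+L_n$, where
\[
L_j=\#\{l<j:\pi_{\theta_j}(x_l)<\pi_{\theta_j}(x_j)\}\in\{0,\dots,j-1\}.
\]
Condition on the $\theta_j$ and on the set $\{x_1,\dots,x_n\}$. The $n!$
arrangements of this set are equally likely. The value $L_n$ identifies $x_n$
within the set, then $L_{n-1}$ identifies $x_{n-1}$ among the remaining points,
and so on. Thus the arrangements are in bijection with
$\prod_j\{0,\dots,j-1\}$, and the $L_j$ are independent and uniform. This
proves \eqref{eq:mahon}. Taking $n$ to be Poisson with mean $t$ gives the
statement about $G_t$.

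To separate the graphons we compute their degree functions. Each $\pi_\theta$
preserves Lebesgue measure, so
\[
D(x,\theta)=(1-\theta)\pi_\theta(x)+\int_0^\theta\bigl(1-\pi_{\theta'}(x)\bigr)\,d\theta' .
\]
With $u=x-\frac12$ and $v=((x+\gamma)\bmod1)-\frac12$, this becomes
\[
D(x,\theta)-\tfrac12=
\begin{cases}
(1-2\theta)u&\text{if }\theta<1/2,\\
(\tfrac32-2\theta)v-\tfrac12u&\text{if }\theta\ge1/2.
\end{cases}
\]
We have $\int_0^1u^3\,dx=0$. Over $[\frac12,1]$, the odd powers of
$\frac32-2\theta$ integrate to zero and its square integrates to $\frac1{24}$.
Splitting the integral at $x=1-\gamma$ gives
$\int_0^1uv^2\,dx=\gamma/6-\gamma^2/2+\gamma^3/3$. Hence
\[
\int_S\bigl(D-\tfrac12\bigr)^3=-\frac1{16}\int_0^1uv^2\,dx
=-\frac{\gamma(1-\gamma)(1-2\gamma)}{96}.
\]
The left side is a linear combination of homomorphism densities of stars, so it
is the same for equivalent graphons over probability spaces. The right side is
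strictly decreasing on $[0,1/5]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
In this proof, ``determined'' refers to the law of $(|E(G_t)|)_{t\ge0}$. Let
$W$ be any graphon. We use $\Q_t$ with $k=2$. Let $n_1$ and $n_2$ be the
numbers of old neighbors of the two new vertices, and let $\xi$ be their
adjacency indicator. Then $b_1=n_1$ and $b_2=n_2+\xi$. The numbers
\[
q_l(m,n)=\Q_t(n_1=m,\ n_2=n,\ \xi=l)
\]
are symmetric in $m$ and $n$, and $q_1$ has total mass $\|W\|_1$.

Let $m,n\ge1$ with $(m,n)\ne(1,1)$. We claim that
\[
g(m,n):=\Q_t(b_1=m,\ b_2=n)=q_0(m,n)+q_1(m,n-1)
\]
is finite and determined. To see this, count pairs of jumps of sizes $m$ and
$n$ in $(t,t+\tau]$ and let $\tau\downarrow0$, as in
Lemma~\ref{lem:profiles}. For domination, note that the two added vertices
either are adjacent or have two distinct neighbors, one each, born by time
$t+1$. This event has measure at most $\|W\|_1+(t+1)^2\|W\|_1^2$.

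For $m\ne n$, symmetry gives
\[
g(m,n)-g(n,m)=q_1(m,n-1)-q_1(m-1,n),
\]
and the right side is zero for $m=n$. So for two graphons with the same law of
edge counts, the difference of the values $q_1(m,n)$ is a function
$\Delta(m+n)$. Moreover,
\[
\sum_{n\ge0}q_1(m,n)=\frac{m+1}{t}\int_Se^{-tD}\frac{(tD)^{m+1}}{(m+1)!}\,d\mu .
\]
The integral is continuous in $t$ and is the rate of jumps of size $m+1$, so it
is determined. Hence $\sum_{l\ge m}\Delta(l)=0$ for all $m\ge0$, and
$\Delta=0$. Thus $q_1$ is determined, and so is
$q_0(2,2)=g(2,2)-q_1(2,1)$.

Let $\eta$ be the image of $W\,d\mu^2$ under $(x,y)\mapsto(D(x),D(y))$. By the
law of large numbers, the image of $q_1$ under $(m,n)\mapsto(m/t,n/t)$
converges weakly to $\eta$ as $t\to\infty$. So $\eta$ is determined. Its
marginal is $s\,d\nu(s)$, where $\nu$ is the image of $\mu|_{\{D>0\}}$ under
$D$. Hence $\nu$ and $w=d\eta/d\nu^2$ are determined.

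Let $T$ be the operator on $L^2(\mu)$ with kernel $W$. Let $P$ be the
orthogonal projection onto the functions of $D$ that vanish on $\{D=0\}$. The
kernel of $PTP$ is $w(D(x),D(y))$ on $\{D>0\}^2$ and zero elsewhere. Therefore
the Hilbert--Schmidt norm $\|(PTP)^2\|_{\mathrm{HS}}$ is determined.

Next let $C(x,y)$ be the kernel of $T^2$, and put $A=D(x)-C$ and $B=D(y)-C$.
Separating the common neighbors of the two new vertices from the others gives
\[
\frac{q_0(2,2)+q_1(2,2)}{t^2}=\int_{S^2}e^{-t(A+B+C)}
\Bigl(\frac{C^2}2+tABC+\frac{t^2A^2B^2}4\Bigr)\,d\mu^2 .
\]
The integrand is at most $3D(x)D(y)$. Letting $t\downarrow0$, we find that
$\|T^2\|_{\mathrm{HS}}^2=\int C^2\,d\mu^2$ is determined.

For $W_1$ we have $T=PTP$ by hypothesis. Consequently
$\|(PTP)^2\|_{\mathrm{HS}}=\|T^2\|_{\mathrm{HS}}$ holds for $W_2$ as well. Since
$0\le(PTP)^2\le PT^2P$ as operators,
\[
\|(PTP)^2\|_{\mathrm{HS}}\le\|PT^2P\|_{\mathrm{HS}}\le\|T^2\|_{\mathrm{HS}} .
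\]
Equality in the second inequality forces $T^2=PT^2P$. Then $(1-P)T^2(1-P)=0$,
so $T(1-P)=0$ and $T=PTP$. Thus both graphons, restricted to their sets
$\{D>0\}$, are pullbacks of $w$ under measure-preserving maps to
$((0,\infty),\nu)$. They therefore generate the same graph process, and
$\delta_\square(W_1,W_2)=0$.
\end{proof}

\end{document}
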